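\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\osc}{\operatorname{osc}}

\title{Free set number, pseudocharacter and PFA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that PFA implies $|X|\le\psi(X)^\omega$ for every regular space $X$ with $F(X)=\omega$. Dow and Juh\'asz obtained this bound with the weight in place of the pseudocharacter. In particular, under PFA a regular space with $G_\delta$ points and no uncountable free sequence has at most $\cont$ points.

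We also answer two of their questions by examples in ZFC: in their theorem the weight cannot be replaced by the density, and regular cannot be replaced by Urysohn. With a larger exponent, however, the density does give a bound. In ZFC, every regular space satisfies $|X|\cdot w(X)\le d(X)^{2^{F(X)}}$.
\end{abstract}

\maketitle

\section{Introduction}

A sequence $\langle x_\alpha:\alpha<\eta\rangle$ in a space $X$ is \emph{free} if the closures of $\{x_\alpha:\alpha<\beta\}$ and $\{x_\alpha:\alpha\ge\beta\}$ are disjoint for each $\beta<\eta$. The \emph{free set number} $F(X)$ is the least infinite cardinal $\kappa$ such that $X$ has no free sequence of length $\kappa^+$. Subsequences of free sequences are free, and $F$ does not increase on passing to closed subspaces or continuous images.

For the other cardinal functions we refer to \cite{Ju}; all of them take infinite values. Regular spaces are assumed to be $T_1$. A space is \emph{Urysohn} if distinct points have disjoint closed neighbourhoods.

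Our main result is that, under PFA,
$$|X|\le\psi(X)^\omega$$
for every regular space $X$ with $F(X)=\omega$. Since $\psi(X)\le\chi(X)\le w(X)$, this strengthens the main theorem of Dow and Juh\'asz \cite{DJ}, which gives $|X|\le w(X)^\omega$ under the same hypotheses. The bound can be strictly smaller than theirs, as we show in Section 4. It is also optimal in the sense that $\psi(X)\le|X|$, so we actually have $|X|^\omega=\psi(X)^\omega$.

The closest earlier bound in terms of the pseudocharacter is due to Juh\'asz, Soukup and Szentmikl\'ossy. Theorem 2.8 of \cite{JSSz} yields, in ZFC, $|X|\le\psi(X)^{\cont}$ for regular $X$ with $F(X)=\omega$. This bound is never below $2^{\cont}$. We improve it in ZFC to $\psi(X)^\omega\cdot 2^{\cont}$, and we show that the second factor is needed only because of separable spaces. PFA then enters solely through the separable case of the theorem of \cite{DJ}, which we quote. Some extra axiom is necessary, in view of the examples of Fedorchuk and of Juh\'asz and Shelah discussed in \cite{DJ}.

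Two problems are posed in \cite{DJ}. Problem 3.5 asks whether PFA implies $|X|\le d(X)^\omega$ for regular $X$ with $F(X)=\omega$, or at least that $d(X)\le\cont$ implies $|X|\le\cont$. We prove $|X|\le d(X)^{\cont}$ in ZFC, and we refute $|X|\le d(X)^\omega$ in ZFC. The special case $d(X)\le\cont$ is not settled here. Problem 3.6 asks whether the theorem extends to Urysohn spaces. We show that it does not, by constructing in ZFC an Urysohn space with $F(X)=\omega$ and $w(X)\le\cont<|X|$. This also strengthens the separation axiom in the Hausdorff counterexample of \cite{DJ}.

\section{Two ZFC results}

We shall need the following inequality, which is Corollary 2.4 of \cite{JSSz}.

\begin{lemma}\label{lm:L}
If $X$ is regular then $L(X)\le 2^{F(X)}$.
\end{lemma}

Its role is to provide enough continuous maps onto regular spaces of small weight, even though $X$ need not be Tychonoff. The next lemma does this by a factorization argument of a familiar type.

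\begin{lemma}\label{lm:factor}
Let $X$ be regular with $L(X)\cdot\psi(X)\le\mu$, and let $Y\in[X]^{\le\mu}$. Then there is a continuous map $f$ of $X$ onto a regular space $R$ with $w(R)\le\mu$ such that $f^{-1}(f(y))=\{y\}$ for all $y\in Y$.
\end{lemma}

\begin{proof}
Let $\mc O$ be the family of open sets that are unions of at most $\mu$ closed sets. It is closed under finite intersections. Its members, like the closed subsets of $X$, have Lindel\"of number at most $\mu$.

We first check that $\mc O$ is a base. Let $G$ be an open neighbourhood of $x$, and put $\mc V_0=\{V\}$, where $V$ is open and $x\in V\subset\overline V\subset G$. Suppose that $\mc V_n$ consists of at most $\mu$ open sets with closures in $G$. Cover each of these closures by at most $\mu$ open sets with closures in $G$, and let $\mc V_{n+1}$ consist of all the sets used. The union of the members of $\bigcup_n\mc V_n$ equals the union of their closures. So it belongs to $\mc O$, contains $x$, and is included in $G$.

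Closing off in $\omega$ steps, we now obtain $\mc B\in[\mc O]^{\le\mu}$ that contains $X$, is closed under finite intersections, and satisfies the following conditions.
\begin{enumerate}[(a)]
\item For each $y\in Y$, the set $\{y\}$ is an intersection of members of $\mc B$.
\item Each $U\in\mc B$ is covered by sets $V\in\mc B$ with $\overline V\subset U$.
\item If $U,V\in\mc B$ and $\overline V\subset U$, then $X\setminus U$ is covered by members of $\mc B$ that miss $V$.
\end{enumerate}
Indeed, each instance of these requirements is met by adding at most $\mu$ members of $\mc O$.

Identify two points of $X$ if they lie in the same members of $\mc B$. Let $f:X\to R$ be the resulting surjection, and give $R$ the topology with base $\{f[U]:U\in\mc B\}$. Then $f$ is continuous and $R$ is $T_0$. By (b) and (c), every point of $R$ has a local base of closed neighbourhoods, so $R$ is regular. The statement about the fibres follows from (a).
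\end{proof}

The following cardinal is modelled on Definition 2.3 of \cite{DJ}; for $\kappa=\omega$ it is the cardinal called ${\bf h}(\omega)$ there.

\begin{definition}
For an infinite cardinal $\kappa$, let
$${\bf h}_\kappa=\sup\{|X|: X\text{ is regular and }F(X)\cdot d(X)\le\kappa\}.$$
\end{definition}

Clearly $2^\kappa\le{\bf h}_\kappa\le 2^{2^\kappa}$.

\begin{theorem}\label{tm:psi}
If $X$ is regular and $F(X)\le\kappa$, then
$$|X|\le\big(\psi(X)\cdot{\bf h}_\kappa\big)^\kappa.$$
In particular, $|X|\le\psi(X)^{\kappa}\cdot 2^{2^\kappa}$.
\end{theorem}

\begin{proof}
Put $\mu=(\psi(X)\cdot{\bf h}_\kappa)^\kappa$, so $\mu^\kappa=\mu\ge2^\kappa$. Call a subset of a space \emph{$\kappa$-closed} if it includes the closure of each of its subsets of size at most $\kappa$. In a regular space with free set number at most $\kappa$, such closures have size at most ${\bf h}_\kappa\le\mu$. So in such a space every set of size at most $\mu$ is included in a $\kappa$-closed set of size at most $\mu$.

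We begin with the weight version of the theorem, whose proof is essentially that of \cite[Theorem 2.4]{DJ}.

\begin{claim}\label{cl:weight}
If $R$ is regular, $F(R)\le\kappa$ and $w(R)\le\mu$, then $|R|\le\mu$.
\end{claim}

Fix a base $\mc B$ of size at most $\mu$. Take a $\kappa$-closed $Y\in[R]^{\le\mu}$ that meets every non-empty intersection of at most $\kappa$ members of $\mc B$. Suppose that $z\in R\setminus Y$. For $\alpha<\kappa^+$, recursively choose $B_\alpha\in\mc B$ containing $z$ such that $\overline{B_\alpha}$ misses $\overline{\{y_\beta:\beta<\alpha\}}$, and then choose $y_\alpha\in Y\cap\bigcap_{\beta\le\alpha}B_\beta$. The resulting sequence is free, a contradiction. So $R=Y$, and the claim holds.

\smallskip

By Lemma \ref{lm:L} we have $L(X)\le\mu$. We now define an increasing sequence $\langle Y_\alpha:\alpha<\kappa^+\rangle$ of $\kappa$-closed sets in $[X]^{\le\mu}$, along with maps $f_\alpha:X\to R_\alpha$. Given $Y_\alpha$, let $f_\alpha$ be provided by Lemma \ref{lm:factor} for $Y=Y_\alpha$. As $R_\alpha$ is a continuous image of $X$, Claim \ref{cl:weight} gives $|R_\alpha|\le\mu$. So there are at most $\mu^\kappa=\mu$ sets of the form
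$$\bigcap_{\beta\le\alpha}f_\beta^{-1}(r_\beta),\qquad r_\beta\in R_\beta,$$
and we choose $Y_{\alpha+1}$ to meet all the non-empty ones. At limit stages we take any $\kappa$-closed set of size at most $\mu$ that includes the earlier sets.

It remains to see that the sets $Y_\alpha$ cover $X$. Suppose that $z$ lies in none of them, and put $P_\alpha=f_\alpha^{-1}(f_\alpha(z))$. This set is closed. It misses $Y_\alpha$, because the fibre of $f_\alpha$ through any point of $Y_\alpha$ is a singleton. Pick
$$y_\alpha\in Y_{\alpha+1}\cap\bigcap_{\beta\le\alpha}P_\beta\qquad(\alpha<\kappa^+).$$
Then $\overline{\{y_\beta:\beta<\alpha\}}\subset Y_\alpha$ and $\overline{\{y_\beta:\beta\ge\alpha\}}\subset P_\alpha$ for every $\alpha$. So the sequence is free, contradicting $F(X)\le\kappa$.
\end{proof}

Our second result concerns the density. The idea comes from model theory, where too many types over a set produce a long order; see \cite[Chapter I]{Sh}.

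\begin{theorem}\label{tm:d}
If $X$ is regular and $F(X)\le\kappa$, then
$$|X|\cdot w(X)\le d(X)^{2^\kappa}.$$
\end{theorem}

\begin{proof}
Put $\lambda=2^\kappa$ and fix a dense set $D$ with $|D|\le d(X)$. Say that an open set $W$ \emph{splits} a pair $(P,Q)$ of subsets of $D$ if $\overline P\subset W$ and $\overline W\cap\overline Q=\emptyset$. For each pair $(A,B)$ of members of $[D]^{\le\kappa}$ that can be split, fix an open set $W(A,B)$ that splits it.

Let $P_0,Q_0\in[D]^{\le\lambda}$ form a pair that can be split. A \emph{cell} of $(P_0,Q_0)$ is an intersection of at most $\kappa$ sets, each of the form $W(A,B)$ or $X\setminus W(A,B)$ with $A\in[P_0]^{\le\kappa}$ and $B\in[Q_0]^{\le\kappa}$. There are at most $\lambda$ cells. Let $S(P_0,Q_0)$ be the set of points of $D$ lying in some cell that misses $Q_0$. There are at most $d(X)^\lambda$ sets of this form.

\begin{claim}
If $(P,Q)$ can be split, then $P\subset S(P_0,Q_0)\subset D\setminus Q$ for some $P_0\in[P]^{\le\lambda}$ and $Q_0\in[Q]^{\le\lambda}$.
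\end{claim}

Closing off in $\kappa^+$ steps, we find $P_0$ and $Q_0$ such that every cell of $(P_0,Q_0)$ that meets $P$ meets $P_0$, and every cell that meets $Q$ meets $Q_0$. Then $S(P_0,Q_0)$ misses $Q$.

Suppose that $x\in P\setminus S(P_0,Q_0)$. Then every cell containing $x$ meets both $P_0$ and $Q_0$. So for $\alpha<\kappa^+$ we may recursively put
$$W_\alpha=W\big(\{a_\beta:\beta<\alpha\},\{b_\beta:\beta<\alpha\}\big)$$
and choose $a_\alpha\in P_0$ and $b_\alpha\in Q_0$ that lie in exactly the same sets $W_\beta$, $\beta\le\alpha$, as $x$ does.

If $x\in W_\alpha$, then $\{b_\beta:\beta\ge\alpha\}\subset W_\alpha$, while $\overline{W_\alpha}$ misses the closure of $\{b_\beta:\beta<\alpha\}$. If $x\notin W_\alpha$, then $\{a_\beta:\beta\ge\alpha\}$ misses $W_\alpha$, while $W_\alpha$ includes the closure of $\{a_\beta:\beta<\alpha\}$. One of these alternatives holds on a set $I\subset\kappa^+$ of size $\kappa^+$. Then $\langle b_\alpha:\alpha\in I\rangle$ or $\langle a_\alpha:\alpha\in I\rangle$ is free. This contradiction proves the claim.

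\smallskip

Now let $G$ be an open neighbourhood of a point $x$. Choose open sets $V,W,U$ with $x\in V$, $\overline V\subset W$, $\overline W\subset U$ and $\overline U\subset G$. Then $W$ splits $(V\cap D,\,D\setminus U)$, so the claim gives a set $S=S(P_0,Q_0)$ with $V\cap D\subset S\subset U$. It follows that $x\in\operatorname{int}\overline S\subset G$. Thus the sets $\operatorname{int}\overline{S(P_0,Q_0)}$ form a base, and $w(X)\le d(X)^\lambda$.

Finally, Theorem \ref{tm:psi} gives $|X|\le w(X)^\kappa\cdot2^\lambda\le d(X)^\lambda$.
\end{proof}

\section{Consequences of PFA}

We can now prove the main result.

\begin{theorem}\label{tm:main}
Assume PFA. If $X$ is regular and $F(X)=\omega$, then $|X|\le\psi(X)^\omega$.
\end{theorem}

\begin{proof}
Theorem 3.3 of \cite{DJ} states that, under PFA, $|R|\le w(R)^\omega$ for every regular $R$ with $F(R)=\omega$. Separable regular spaces have weight at most $\cont$, so ${\bf h}_\omega=\cont$. Theorem \ref{tm:psi} now gives $|X|\le(\psi(X)\cdot\cont)^\omega=\psi(X)^\omega$.
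\end{proof}

In fact, the conclusion of Theorem \ref{tm:main} is equivalent in ZFC to ${\bf h}_\omega=\cont$. One direction has just been proved. The other holds because $\psi(X)\le w(X)\le\cont$ for separable regular $X$.

Recall that a space is \emph{functionally Hausdorff} if the continuous real functions separate its points.

\begin{corollary}
Assume PFA, and let $F(X)=\omega$.
\begin{enumerate}[(i)]
\item If $X$ is regular, then $|X|\le\cont$ if and only if $\psi(X)\le\cont$. In particular, $|X|\le\cont$ if $X$ is regular and first countable.
\item If $X$ is regular, then $|X|\le hL(X)^\omega\le nw(X)^\omega$.
\item If $X$ is functionally Hausdorff, then $|X|\le nw(X)^\omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is immediate, and (ii) follows from $\psi(X)\le hL(X)\le nw(X)$. For (iii), the continuous real functions on $X$ generate a coarser Tychonoff topology. Passing to it increases neither $F$ nor $nw$, so (ii) applies.
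\end{proof}

\section{The case of density}

In this section we show that the exponent in Theorem \ref{tm:d} cannot be made countable when $F(X)=\omega$. We use the oscillation map of Moore. By \cite[Lemma 4.1]{M}, there is a function $\osc:[\omega_1]^2\to\omega$ with the following property.

\begin{quote}
If $\mc A\subset[\omega_1]^k$ is uncountable and pairwise disjoint, $B\subset\omega_1$ is uncountable and $n<\omega$, then there are $a\in\mc A$ and $\gamma_0,\dots,\gamma_n\in B$ above $a$ such that $\osc(\xi,\gamma_m)=\osc(\xi,\gamma_0)+m$ for all $\xi\in a$ and $m\le n$.
\end{quote}

Colourings like the one in the next lemma are also due to Moore. We include the known derivation from Kronecker's theorem in order to have exactly the form we need.

\begin{lemma}\label{lm:c}
There is $c:[\omega_1]^2\to2$ with the following property. For every uncountable $B\subset\omega_1$ and $j<2$ there is $\varepsilon<\omega_1$ such that, for each finite $a\subset\omega_1\setminus\varepsilon$, uncountably many $\gamma\in B$ above $a$ satisfy $c(\xi,\gamma)=j$ for all $\xi\in a$. Moreover, $\varepsilon=0$ works for $B=\omega_1$ and $j=0$.
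\end{lemma}

\begin{proof}
Fix reals $\theta_\xi$, $\xi<\omega_1$, which together with $1$ are linearly independent over $\mathbb Q$. For $\xi<\gamma$, let $c(\xi,\gamma)=0$ if the fractional part of $\osc(\xi,\gamma)\theta_\xi$ is less than $1/2$, and $c(\xi,\gamma)=1$ otherwise. By Kronecker's theorem and the compactness of the torus, for each finite $a\subset\omega_1$ there is $n(a)<\omega$ with this property: for any reals $u_\xi$, $\xi\in a$, and any $j<2$, there is $m\le n(a)$ such that all the numbers $u_\xi+m\theta_\xi$ have fractional part in $(j/2,(j+1)/2)$.

Suppose that no $\varepsilon$ works for $B$ and $j$. For $\nu<\omega_1$, recursively choose a non-empty finite set $a_\nu$, above all earlier $\beta_{\nu'}$, for which only countably many $\gamma\in B$ are as required. Then choose $\beta_\nu\in B$ above $a_\nu$ and above all such $\gamma$ for all $a_{\nu'}$ with $\nu'\le\nu$. Thus, whenever $\beta_\nu$ is above $a_{\nu'}$, we have $c(\xi,\beta_\nu)\ne j$ for some $\xi\in a_{\nu'}$. We may assume that $|a_\nu|$ and $n(a_\nu)=n$ are constant. Applying the property of $\osc$ to $\{a_\nu:\nu<\omega_1\}$, $\{\beta_\nu:\nu<\omega_1\}$ and $n$ now gives a contradiction.

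To obtain the last statement, delete a suitable countable initial segment of $\omega_1$ and reindex.
\end{proof}

Here and in the next section, $\ell(s)$ denotes the length of a transfinite sequence $s$. We write $s\wedge t$ for the longest common initial segment of $s$ and $t$, and $\Delta(s,t)$ for its length.

\begin{theorem}\label{tm:dex}
For every infinite cardinal $\kappa$ there is a zero-dimensional regular space $X$ with $F(X)=\omega$, $d(X)\le\kappa^\omega$ and $|X|=\kappa^{\omega_1}$.
\end{theorem}

\begin{proof}
Put $T={}^{<\omega_1}\kappa$ and $Z={}^{\omega_1}\kappa$. Our space will be a subspace of the Cantor cube $2^Z$. For $t\in T$, $\ell(t)\le\gamma<\omega_1$ and $i<2$, define $x(t,\gamma,i)\in2^Z$ by
$$x(t,\gamma,i)(y)=\begin{cases}i&\text{if }t\subset y,\\ c(\Delta(y,t),\gamma)&\text{otherwise.}\end{cases}$$
Let $D$ be the set of all these points. Then $|D|\le\kappa^\omega$, and the zero function ${\bf0}=x(\emptyset,0,0)$ is in $D$. Let $e_z$ be the characteristic function of $\{z\}$, and put
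$$X=D\cup\{e_z:z\in Z\}.$$

Given $z\in Z$ and a finite $S\subset Z\setminus\{z\}$, Lemma \ref{lm:c} provides $\gamma$ such that $\Delta(y,z)<\gamma$ and $c(\Delta(y,z),\gamma)=0$ for all $y\in S$. Then $x(z\rest\gamma,\gamma,1)$ agrees with $e_z$ on $S\cup\{z\}$. So $D$ is dense in $X$.

Every infinite set of points $e_z$ accumulates to ${\bf0}$. To prove $F(X)=\omega$, it therefore suffices to show that no sequence
$$x_\beta=x(t_\beta,\gamma_\beta,i),\qquad\beta<\omega_1,$$
with a fixed $i$ is free. We shall find $\delta<\omega_1$ and a point of $D$ in the closure of both $\{x_\beta:\beta<\delta\}$ and $\{x_\beta:\beta\ge\delta\}$, possibly after passing to a subsequence.

In each of the two cases below, $N$ is a countable elementary submodel of a large enough $H(\vartheta)$ containing $\kappa$, $c$ and the sequence of triples $(t_\beta,\gamma_\beta,i)$, and $\delta=N\cap\omega_1$. Note that any $B\subset\omega_1$ with $\delta\in B\in N$ is uncountable. Also, $N$ contains all initial segments of members of $T\cap N$.

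\smallskip

\emph{Case 1. For some $z\in Z$ the set $\{\Delta(t_\beta,z):\beta<\omega_1\}$ is uncountable.}

Passing to a subsequence, we may assume that $\Delta(t_\beta,z)$ and $\gamma_\beta$ are strictly increasing, and that $x_\beta(z)=j$ is constant. Choose $N$ after this, with $z\in N$. Since $\delta\le\Delta(t_\delta,z)\le\gamma_\delta$, the point $h=x(z\rest\delta,\gamma_\delta,j)$ is in $D$.

Let $S\subset Z$ be finite, and put $a=\{\Delta(y,z):y\in S\setminus\{z\}\}$. The set
$$B=\{\beta:\xi<\Delta(t_\beta,z)\text{ and }c(\xi,\gamma_\beta)=c(\xi,\gamma_\delta)\text{ for all }\xi\in a\cap\delta\}$$
belongs to $N$ and contains $\delta$. If $\beta\in B$, then $x_\beta(y)=h(y)$ for every $y\in S$ with $\Delta(y,z)<\delta$. At the remaining points of $S$, namely those extending $z\rest\delta$, the value of $h$ is $j$.

Take any $\beta\in B\cap\delta$. Then $\ell(t_\beta)<\delta$, so $x_\beta(y)=x_\beta(z)=j$ at these remaining points. Thus $x_\beta$ agrees with $h$ on $S$.

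Next, by elementarity, the ordinal $\varepsilon$ given by Lemma \ref{lm:c} for $\{\gamma_\beta:\beta\in B\}$ and $j$ can be taken below $\delta$. So there is $\beta\in B\setminus\delta$ such that $\xi<\Delta(t_\beta,z)$ and $c(\xi,\gamma_\beta)=j$ for all $\xi\in a\setminus\delta$. This $x_\beta$ also agrees with $h$ on $S$. Hence $h$ lies in both closures.

\smallskip

\emph{Case 2. There is no such $z$.}

Let $t$ be the union of the initial segments of $t_\delta$ that belong to $N$, and put $h_j=x(t,\gamma_\delta,j)$ for $j<2$. We show that for every finite $S\subset Z$ there is $j$ such that $h_j$ agrees on $S$ with some $x_\beta$, $\beta<\delta$, and with some $x_\beta$, $\beta\ge\delta$. Since the finite sets are directed by inclusion, a single $j$ then works for all $S$, and this $h_j$ is as required.

Put $a=\{\Delta(y,t):y\in S,\ t\not\subset y\}$. Choose an initial segment $r\in N$ of $t$ with $a\subset\ell(r)$, taking $r=t$ if $t\in N$. The set
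$$B=\{\beta:r\subset t_\beta\text{ and }c(\xi,\gamma_\beta)=c(\xi,\gamma_\delta)\text{ for all }\xi\in a\}$$
belongs to $N$ and contains $\delta$. For $\beta\in B$, the point $x_\beta$ agrees with both $h_0$ and $h_1$ at each $y\in S$ that does not extend $t$. So it suffices to find $j<2$ and an uncountable $B'\subset B$ in $N$ such that
\begin{equation}\label{eq:B}
\text{if }t\subset y\in Z,\text{ then }x_\beta(y)=j\text{ for all but at most one }\beta\in B'.
\end{equation}
Indeed, $B'\cap\delta$ and $B'\setminus\delta$ are then both infinite.

If $t\in N$ and $t_\delta=t$, take $B'=\{\beta\in B:t_\beta=t\}$ and $j=i$.

If $t\in N$ and $t_\delta\ne t$, then $t_\delta(\ell(t))\notin N$. So $t_\beta(\ell(t))$ takes uncountably many values as $\beta$ ranges over those members of $B$ for which it is defined. Choose an uncountable $B'\subset B$ in $N$ on which these values are defined and distinct, and on which $c(\ell(t),\gamma_\beta)$ has a constant value $j$. If $t\subset y$, then $\Delta(y,t_\beta)=\ell(t)$ for all but at most one $\beta\in B'$, which gives \eqref{eq:B}.

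Finally, let $t\notin N$. Call $u\in T$ \emph{large} if $u\subset t_\beta$ for uncountably many $\beta\in B$. Every initial segment of $t$ that lies in $N$ is large. If the large sequences formed a chain, then its union $z$ would belong to $N$ and extend $t$. As $t\notin N$, this would force $z\in Z$, and we would be in Case 1. So there are two incomparable large sequences, and we can find them in $N$. Neither of them extends $t$, hence one of them, say $u$, is incomparable with $t$. Put $\xi=\Delta(u,t)$, so $\xi\in N$, and choose $j$ such that
$$B'=\{\beta\in B:u\subset t_\beta\text{ and }c(\xi,\gamma_\beta)=j\}$$
is uncountable. If $t\subset y$ and $\beta\in B'$, then $\Delta(y,t_\beta)=\xi<\ell(t_\beta)$. So \eqref{eq:B} holds again.
\end{proof}

For $\kappa=\beth_{\omega_1}$ we have $\kappa^\omega=\kappa<\kappa^{\omega_1}$. This answers the first question in \cite[Problem 3.5]{DJ}.

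\begin{corollary}
There is, in ZFC, a zero-dimensional regular space $X$ with $F(X)=\omega$ and $|X|>d(X)^\omega$.
\end{corollary}

For the same $\kappa$, the space $D$ shows that Theorem \ref{tm:main} can give a strictly better bound than the one in \cite{DJ}. The proof above gives $F(D)=\omega$, and $\psi(D)^\omega\le|D|^\omega\le\kappa$. On the other hand, any family of fewer than $|Z|$ standard basic neighbourhoods of ${\bf0}$ leaves some coordinate $z$ unrestricted. Since $e_z\in\overline D$, each member of the family then contains a point of $D$ with value $1$ at $z$. So $w(D)\ge\chi({\bf0},D)=\kappa^{\omega_1}>\psi(D)^\omega$.

Under PFA we have $\cont=2^{\omega_1}=\omega_2$. Thus Theorems \ref{tm:d} and \ref{tm:dex} leave only $\omega_1$ and $\omega_2$ as candidates for the best exponent. A positive answer to the next problem would also settle the remaining part of \cite[Problem 3.5]{DJ}.

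\begin{problem}
Does PFA imply $|X|\le d(X)^{\omega_1}$ for every regular $X$ with $F(X)=\omega$?
\end{problem}

\section{The Urysohn case}

We now answer \cite[Problem 3.6]{DJ}. As in the strongly anti-Urysohn space of \cite{JShSSz}, free sequences are destroyed by giving pairs of countable sets a common limit point. The use of fresh reals to keep these limit points apart is borrowed from van Douwen's technique \cite{vD}. Here the construction is carried out on a tree with $\cont$ nodes and more than $\cont$ branches.

\begin{theorem}\label{tm:U}
There is, in ZFC, an Urysohn space $X$ with $F(X)=\omega$, $w(X)\le\cont$ and $|X|>\cont$. If $2^{<\cont}=\cont$, in particular under PFA, then $|X|=2^{\cont}$.
\end{theorem}

\begin{proof}
Let $\kappa$ be the least cardinal with $2^\kappa>\cont$. Then $\omega<\kappa\le\cont$ and $2^{<\kappa}=\cont$. Also $cf(\kappa)>\omega$, since otherwise $2^\kappa=(2^{<\kappa})^\omega=\cont$. Put $T={}^{<\kappa}2$, $Z={}^\kappa2$ and $X=T\cup Z$. Then $|T|=\cont$, and $|X|=2^\kappa$ is as stated. For $x,v,t\in X$ we shall often use the following fact:
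\begin{equation}\label{eq:meet}
\text{if }x\wedge v\ne v\wedge t,\text{ then }x\wedge t\text{ is the shorter of }x\wedge v\text{ and }v\wedge t.
\end{equation}

Fix an injection $e:T\to[0,1]$, and list all pairs of countably infinite subsets of $T$ as $\langle(A_\alpha,B_\alpha):\alpha<\cont\rangle$. At each stage $\alpha<\cont$ we may choose a point $w\in T$, together with a sequence $\langle y^w_k:k<\omega\rangle$, a real $r_w$ and a finite set $E(w)\subset[0,1]$. Let $W_\alpha$ be the set of points chosen before stage $\alpha$, and put
$$T_\alpha=W_\alpha\cup\bigcup_{\beta\le\alpha}(A_\beta\cup B_\beta).$$
Then $|T_\alpha|<\cont$. For $y\in T\setminus W_\alpha$ we read $E(y)$ as $\emptyset$ at this stage. A choice is \emph{admissible} at stage $\alpha$ if it satisfies the following conditions, where ``almost all'' means all but finitely many.

\begin{enumerate}[(1)]
\item $w\in T\setminus T_\alpha$ has limit length. All $y^w_k$ lie in $A_\alpha\cup B_\alpha$, and each of $A_\alpha$ and $B_\alpha$ contains infinitely many of them. The sequences $s^w_k=y^w_k\wedge w$ are pairwise distinct proper initial segments of $w$.
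\item The reals $e(s^w_k)$ converge to $r_w\in E(w)$, and every neighbourhood of $E(w)$ includes $E(y^w_k)$ for almost all $k$.
\item Either
\begin{enumerate}[(a)]
\item $r_w\ne r_v$ for all $v\in W_\alpha$, or
\item the $s^w_k$ are increasing with union $w$, and no member of $W_\alpha$ extends $w$.
\end{enumerate}
\end{enumerate}

We make an admissible choice if there is one, and do nothing otherwise. Let $W$ be the set of all chosen points, and put $E(y)=\emptyset$ for $y\in T\setminus W$. No member of $A_\alpha\cup B_\alpha$ is chosen at stage $\alpha$ or later. So the values of $E$ used in (2) are the final ones, and if $y^w_k\in W$ then $y^w_k$ was chosen before $w$.

For $s\in T$ let $[s]=\{z\in Z:s\subset z\}$. For $w\in W$ and $n<\omega$ let
$$S(w,n)=\{s^w_k:k\ge n\},\qquad S(w)=S(w,0),$$
$$V(w,n)=\{y^w_k:k\ge n\}\cup\{z\in Z:z\wedge w\in S(w,n)\}.$$
Note that $x\wedge w\in S(w,n)$ for all $x\in V(w,n)$. Declare $O\subset X$ open if
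\begin{itemize}
\item for each $z\in O\cap Z$ there is $\xi<\kappa$ with $[z\rest\xi]\subset O$, and
\item for each $w\in O\cap W$ there is $n$ with $V(w,n)\subset O$.
\end{itemize}
This defines a topology. The sets $[s]$ are open, and the singletons of points of $T\setminus W$ are clopen.

A \emph{selector} is a function $\nu$ from a countable subset of $W$ to $\omega$ such that $y^v_k\in\dom\nu$ whenever $v\in\dom\nu$, $k\ge\nu(v)$ and $y^v_k\in W$. For a selector $\nu$, put
$$U(\nu)=\dom\nu\cup\bigcup_{v\in\dom\nu}V(v,\nu(v)),\qquad S(\nu)=\bigcup_{v\in\dom\nu}S(v,\nu(v)).$$
The set $U(\nu)$ is open, and every open set containing $w\in W$ includes some $U(\nu)$ with $w\in\dom\nu$. There are at most $\cont$ selectors, so $w(X)\le\cont$.

\begin{claim}\label{cl:F}
$F(X)=\omega$.
\end{claim}

Let $\langle x_\beta:\beta<\omega_1\rangle$ be one-to-one. Passing to a subsequence, we may assume either that all $x_\beta$ are in $Z$, or that all are in $T$ and $|E(x_\beta)|$ is constant. Below we choose countably infinite sets $I,J\subset\omega_1$ with $\sup I<\min J$. If the $x_\beta$ are in $T$, we put $\tilde x_\beta=x_\beta$ for $\beta\in I\cup J$. If they are in $Z$, we put $\tilde x_\beta=x_\beta\rest\gamma$, where $\gamma<\kappa$ is a successor ordinal so large that these restrictions are distinct and longer than the countably many nodes $u_\sigma$, or the node $b'$, chosen below. In this case $E(\tilde x_\beta)=\emptyset$.

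Let $\alpha$ be a stage with $A_\alpha=\{\tilde x_\beta:\beta\in I\}$ and $B_\alpha=\{\tilde x_\beta:\beta\in J\}$. Our aim is to choose $I$ and $J$ so that there is an admissible choice at stage $\alpha$. Since $|E(\tilde x_\beta)|$ is constant and $[0,1]$ is compact, every sequence of points $\tilde x_\beta$ has a subsequence satisfying the last part of (2) for some finite set. This property survives the interleaving of two sequences. Call $u\in T$ \emph{large} if uncountably many $x_\beta$ extend it.

Suppose first that every large node has two incomparable large extensions. Choose large nodes $u_\sigma$, $\sigma\in{}^{<\omega}2$, such that $u_{\sigma^\frown0}$ and $u_{\sigma^\frown1}$ are incomparable extensions of $u_\sigma$. Choose $I$ and $J$ so that each $u_\sigma$ is extended by some $x_\beta$ with $\beta\in I$ and by some $x_\beta$ with $\beta\in J$. The nodes $w_f=\bigcup_n u_{f\rest n}$, $f\in{}^\omega2$, are pairwise incomparable members of $T$ of limit length. So we can fix $f$ such that no member of $T_\alpha$ extends or equals $w_f$.

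Put $\sigma_n=(f\rest n)^\frown(1-f(n))$ and $p_n=u_{\sigma_n}\wedge w_f$. The $p_n$ are strictly increasing with union $w_f$. Both $A_\alpha$ and $B_\alpha$ contain a point $y$ extending $u_{\sigma_n}$, and for such a point $y\wedge w_f=p_n$. Pick one from each set for each $n$. Restrict to an infinite set of $n$ along which $e(p_n)$ converges and both chosen sequences satisfy the last part of (2). Taking terms alternately from the two sequences, we get an admissible choice with $w=w_f$ that satisfies (3b).

Now suppose that the large extensions of some large node $u$ form a chain, with union $b\in X$. If $u\subset p\subset b$, then only countably many $x_\beta$ satisfy $x_\beta\wedge b=p$. Indeed, such a point either equals $p$ or extends an immediate successor of $p$ that is not large. Passing to a subsequence, we may therefore assume that the $x_\beta\wedge b$ are distinct proper initial segments of $b$.

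The set $P$ of condensation points of $\{e(x_\beta\wedge b):\beta<\omega_1\}$ has size $\cont$. Choose $I$ and $J$ so that every point of $P$ is an accumulation point of both $\{e(x_\beta\wedge b):\beta\in I\}$ and $\{e(x_\beta\wedge b):\beta\in J\}$. Let $b'\in T$ be an initial segment of $b$ that properly extends $x_\beta\wedge b$ for all $\beta\in I\cup J$. Pick $r\in P\setminus\{r_v:v\in W_\alpha\}$, and pick $w\notin T_\alpha$ of the form $b'^\frown f$ with $f\in{}^\omega2$. Then $\tilde x_\beta\wedge w=x_\beta\wedge b$ for $\beta\in I\cup J$. Choose one-to-one sequences from $A_\alpha$ and from $B_\alpha$ along which $e(\tilde x_\beta\wedge w)$ converges to $r$. After thinning and interleaving them, we get an admissible choice that satisfies (3a).

So in both cases some point $w$ is chosen at stage $\alpha$. If the $x_\beta$ are in $T$, then $w\in\overline{A_\alpha}\cap\overline{B_\alpha}$, because $y^w_k$ converges to $w$. Otherwise, write $y^w_k=z_k\rest\gamma$ with $z_k\in\{x_\beta:\beta\in I\cup J\}$. The $y^w_k$ are distinct, have the same length, and do not extend $w$. So all but at most one of them are incomparable with $w$. For these we have $z_k\wedge w=s^w_k$, hence $z_k$ converges to $w$. In either case $w$ lies in the closure of both $\{x_\beta:\beta\in I\}$ and $\{x_\beta:\beta\in J\}$. So the sequence is not free, and Claim \ref{cl:F} is proved.

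\smallskip

The next three claims prepare the proof that $X$ is Urysohn.

\begin{claim}\label{cl:thin}
For every $w\in W$ and $\varepsilon>0$ there is a selector $\nu$ with $w\in\dom\nu$ such that the closure of $e[S(\nu)]$ is countable and each of its points is within distance $\varepsilon$ of $E(w)$.
\end{claim}

We use induction on the stage at which $w$ was chosen. By (2), fix $n$ such that, for $k\ge n$, all points of $E(y^w_k)\cup\{e(s^w_k)\}$ are within $\varepsilon/2$ of $E(w)$. For each $k\ge n$ with $y^w_k\in W$, let $\nu_k$ be given by the inductive hypothesis for $y^w_k$ and $\varepsilon/(k+2)$. Let $\nu$ be the pointwise minimum of $\{\langle w,n\rangle\}$ and the $\nu_k$, defined on the union of their domains. Then $\nu$ is a selector, and $S(\nu)=S(w,n)\cup\bigcup_kS(\nu_k)$. By (2), the closure of $e[S(\nu)]$ is included in the union of $E(w)$, $e[S(w,n)]$ and the closures of the sets $e[S(\nu_k)]$. So $\nu$ is as required.

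\begin{claim}\label{cl:ad}
If $v,w\in W$ are distinct, then $S(v)\cap S(w)$ is finite. If $R$ is a countable set of initial segments of some $t\in T$ and $e[R]$ has countable closure, then $S(w)\cap R$ is infinite for only countably many $w\in W$.
\end{claim}

Suppose that $v$ was chosen before $w$ and that $S(v)\cap S(w)$ is infinite. Then $r_v=r_w$, so $w$ satisfies (3b). But then $w$ is the union of $S(v)\cap S(w)$, so $v$ extends $w$, a contradiction.

Now let $S(w)\cap R$ be infinite. Then $r_w\in\overline{e[R]}$. Since $w\mapsto r_w$ is one-to-one on the points satisfying (3a), there are only countably many such $w$ of this kind. If $w$ satisfies (3b), then $w\subset t$ and $\ell(w)$ is a limit point of the countable set of ordinals $\{\ell(s):s\in R\}$. This again leaves only countably many possibilities, and the claim follows.

\smallskip

For $t\in W$ and a set $N$ of proper initial segments of $t$, put
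$$H(t,N)=\{t\}\cup\{x\in X:x\wedge t\in N\}.$$

\begin{claim}\label{cl:H}
Let $t\in W$, let $O$ be an open set containing $t$, and let $p\in T$. Then there is a countable set $N$ of proper initial segments of $t$, with $p\notin N$, such that $H(t,N)$ is a closed neighbourhood of $t$ and $Z\cap H(t,N)\subset O$.
\end{claim}

By Claim \ref{cl:thin}, take a selector $\nu_0$ with $t\in\dom\nu_0$ such that $e[S(\nu_0)]$ has countable closure. Let $R$ be the set of initial segments of $t$ that lie in $S(\nu_0)$. By Claim \ref{cl:ad}, the set
$$Y=\dom\nu_0\cup\{w\in W:S(w)\cap R\text{ is infinite}\}$$
is countable, and the sets $S(v)$, $v\in Y$, are almost disjoint. So we may choose integers $n(v)$, $v\in Y$, such that
\begin{itemize}
\item the sets $S(v,n(v))$ are pairwise disjoint;
\item $S(v,n(v))$ contains neither $p$ nor $v\wedge t$;
\item $n(v)\ge\nu_0(v)$ if $v\in\dom\nu_0$, and $V(v,n(v))\subset O$ if $v\in O$.
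\end{itemize}
Let $C$ be the smallest set that contains $t$ and contains $y^v_k$ whenever $v\in C$, $k\ge n(v)$ and $y^v_k\in W$. Then $C\subset O\cap\dom\nu_0$, and $\nu=n\rest C$ is a selector. Let $N$ be the set of proper initial segments of $t$ that lie in $S(\nu)$, and write $H=H(t,N)$. Then $N\subset R$ and $p\notin N$.

We first show that $U(\nu)\subset H$, so that $H$ is a neighbourhood of $t$. Clearly $V(t,n(t))\subset H$. Suppose that $v\in C\cap H$ is different from $t$, and let $x\in V(v,n(v))$. By \eqref{eq:meet}, $x\wedge t$ is the shorter of $x\wedge v\in S(\nu)$ and $v\wedge t\in N$. So $x\wedge t\in N$. Induction on the generation of $C$ now gives $U(\nu)\subset H$.

Next let $z\in Z\cap H$ and $s=z\wedge t$. Then $s\in S(v,n(v))$ for some $v\in C$. As $s$ is a common initial segment of $v$ and $t$ other than $v\wedge t$, it is shorter than $v\wedge t$. By \eqref{eq:meet} we get $z\wedge v=s$, so $z\in V(v,n(v))\subset O$.

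Finally, we check that $X\setminus H$ is open. If $z\in Z\setminus H$, then $[z\rest(\ell(t)+1)]$ misses $H$. Let $w\in W\setminus H$, so that $w\notin C$ and $w\wedge t\notin N$. The set $S(w)\cap N$ is finite. For $w\notin Y$ this follows from $N\subset R$, and for $w\in Y\setminus C$ from the disjointness of the sets $S(v,n(v))$. Choose $m$ such that $S(w,m)$ misses $N\cup\{w\wedge t\}$. If $x\in V(w,m)$, then $x\ne t$, and by \eqref{eq:meet} $x\wedge t$ is either $x\wedge w$ or $w\wedge t$. Neither of these is in $N$. So $V(w,m)$ misses $H$, and Claim \ref{cl:H} is proved.

\smallskip

We can now verify that $X$ is Urysohn. Since the points of $T\setminus W$ have clopen singletons, we only need to separate points of $Z\cup W$.

For $s\in T$, the set $K(s)=\{x\in X:s\subset x\}$ is closed. Indeed, if $z\in Z\setminus K(s)$, then $[z\rest\ell(s)]$ misses $K(s)$. If $w\in W\setminus K(s)$, then $x\wedge w=s\wedge w$ for all $x\in K(s)$, so $V(w,n)$ misses $K(s)$ for large $n$. Thus $K(s)$ is a closed neighbourhood of each point of $[s]$, and these sets separate distinct points of $Z$.

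Given $t\in W$ and $z\in Z$, apply Claim \ref{cl:H} with $p=z\wedge t$. Then $H(t,N)$ misses $K(z\rest(\ell(t)+1))$.

Given distinct $t,t'\in W$, put $p=t\wedge t'$. Apply Claim \ref{cl:H} to $t$, $X$ and $p$ to obtain $N$. Then $t'\notin H(t,N)$, so we may apply it again to $t'$, $O=X\setminus H(t,N)$ and $p$ to obtain $N'$. Suppose that $x\in H(t,N)\cap H(t',N')$. As $p\notin N\cup N'$, the point $x$ is neither $t$ nor $t'$, and neither $x\wedge t$ nor $x\wedge t'$ equals $p$. By \eqref{eq:meet}, these two sequences are the same proper initial segment $s$ of $p$, and $s\in N\cap N'$. Choose $z\in Z$ with $z\wedge t'=s$. Then also $z\wedge t=s$, so $z\in H(t,N)$. But $z\in Z\cap H(t',N')\subset O$, a contradiction. So these two closed neighbourhoods are disjoint, and the proof is complete.
\end{proof}

A small change in this space shows that Theorem \ref{tm:main} fails for Urysohn spaces even when the closed pseudocharacter $\psi_c$ is countable.

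\begin{corollary}
There is, in ZFC, an Urysohn space $X'$ with $F(X')=\psi_c(X')=\omega$ and $|X'|>\cont$. If $2^{<\cont}=\cont$, then $|X'|=2^{\cont}$.
\end{corollary}

\begin{proof}
Refine the topology of $X$ by making the points of $Z$ isolated. The resulting space $X'$ is Urysohn. The neighbourhoods of the points of $W$ are unchanged, so the proof of Claim \ref{cl:F} still gives $F(X')=\omega$. Let $t\in W$, and take a closed neighbourhood $H(t,N)$ with $N$ countable. For each $s\in N$, Claim \ref{cl:H} gives a closed neighbourhood $H(t,N_s)$ with $s\notin N_s$. These countably many neighbourhoods, together with $H(t,N)$, have intersection $\{t\}$. All other points of $X'$ are isolated.
\end{proof}

Thus, if $2^{<\cont}=\cont$, the bound $|X|\le2^{2^{F(X)\psi_c(X)}}$ for Hausdorff spaces from \cite[Corollary 2.6]{JSSz} is attained by an Urysohn space with $F(X)=\psi_c(X)=\omega$. We do not know whether ZFC provides a first countable Urysohn space with $F(X)=\omega$ and more than $\cont$ points.

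\end{document}
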